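\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Er}{\mathrm{E}}
\newcommand{\Prb}{\mathrm{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\sf op}}
\newcommand{\F}{{\sf F}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\LARGE A short proof of concentration for\\ double-indexed permutation statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2em}

\begin{abstract}
We give a short, self-contained proof of the Bernstein-type inequality of Zou, Xu, Ding, and Han for degenerate double-indexed permutation statistics. Swapping disjoint pairs of values of the permutation shows that such a statistic, once centered, is dominated in convex order by a single bilinear form in random signs. Two elementary estimates for this form finish the proof. The argument gives smaller constants and removes the restriction on the sample size.
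\end{abstract}

\section{Introduction}

Fix an integer $N\ge 2$, write $[N]:=\{1,\ldots,N\}$, and draw $\pi$ uniformly from the group $\SN$ of permutations of $[N]$. A real tensor $\D=[d(i,j,k,\ell)]$ indexed by $[N]^4$ defines the double-indexed permutation statistic (DIPS)
\begin{equation}\label{eq:dips}
Q_d:=\sum_{i,j\in[N]}d\big(i,j,\pi(i),\pi(j)\big).
\end{equation}
Up to a single-indexed sum, every DIPS comes from a \emph{degenerate} tensor, one that sums to zero in each index separately \citep{zhao1997,barbour2005}. For such tensors, \citet[Theorem~2.3]{zou2026} bounded the moment-generating function (MGF) of $Q_d$ in terms of a variance proxy and an operator norm. We give a simpler proof of their theorem.

The proof rests on one observation. If a function of $\pi$ changes sign when two values of $\pi$ are swapped, then multiplying it by an independent random sign does not change its law. Degeneracy lets us write $Q_d$, up to two simpler terms, as a multiple of an average of such functions. Jensen's inequality then compares $Q_d$, including these two terms, with a bilinear form in random signs.

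\subsection{Motivation}

Statistics of the form \eqref{eq:dips} go back to \citet{daniels1944} and include many rank and graph correlations. For their normal approximation, see \citet{zhao1997}, \citet{barbour2005}, and \citet{liu2026}. Concentration is well understood for the single-indexed sums of \citet{hoeffding1951}; see \citet{chatterjee2007}. With two indices, special classes were treated by \citet{sambale2022} and \citet{kim2022}, and arbitrary tensors by \citet{zou2026}.

The proof of \citet{zou2026} is the only one we know in this generality. It decouples $Q_d$ across a random bipartition of $[N]$, recenters the restricted tensor by a sixteen-term formula, and estimates the resulting remainders separately. It then inserts Gaussian multipliers by two applications of Chatterjee's method of exchangeable pairs, and controls a random Frobenius norm by two more. The proof below needs no restricted tensors and no exchangeable pairs. Its tools are Jensen's inequality, the Gaussian MGF, and one differential inequality, and it quotes no concentration result.

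Several of the ideas are borrowed. The plan of passing to a random bilinear form and then bounding its Frobenius norm is that of \citet{zou2026}. The identity \eqref{eq:identity} also appears, with a longer derivation, in their decoupling argument. Symmetrization of single-indexed combinatorial sums is due to \citet{duembgen1998}. The closest precedent for our swaps is \citet[Section~6]{kim2022}, who combined D\"umbgen's symmetrization with the averaging device of \citet{hoeffding1963} for permuted U-statistics whose kernels already change sign under swaps. Lemma~\ref{lem:chaos} is a standard step in proofs of the Hanson--Wright inequality \citep{rudelson2013}. Lemma~\ref{lem:frob} is an instance of the bounded size-bias argument of \citet{ghosh2011} and \citet{arratia2015}. Our contribution is the comparison in Theorem~\ref{thm:comparison}, which applies to every degenerate tensor and leaves no remainder, and the short route that it opens.

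After one example, we state the results in Section~\ref{sec:main} and prove them in Section~\ref{sec:proofs}. Section~\ref{sec:aux} proves the three auxiliary lemmas.

\subsection{Combinatorial quadratic forms}

Let $\C=[c_{ij}]$ and $\A=[a_{k\ell}]$ be $N\times N$ matrices with zero row and column sums, and suppose that all $|a_{k\ell}|\le1$. The tensor $d(i,j,k,\ell)=c_{ij}a_{k\ell}$ is degenerate. In the notation of Section~\ref{sec:main}, the two terms of $V$ are at most $\sum_ic_{ii}^2$ and $\sum_{i\ne j}c_{ij}^2$. Theorem~\ref{thm:main} therefore gives, for $t>0$,
\[
\Prb\big(Q_d-\Er[Q_d]\ge t\big)\le
\exp\left(-\frac{t^2}{40000\|\C\|_\F^2+1800\,t\max_{\sigma\in\SN}\big\|[c_{ij}a_{\sigma(i)\sigma(j)}]_{i,j}\big\|_\op}\right),
\]
where $\|\cdot\|_\F$ is the Frobenius norm and $\|\cdot\|_\op$ is the operator norm. This is the doubly centered case of the combinatorial Hanson--Wright inequality of \citet[Theorem~1.1(i)]{zou2026}, with explicit constants.

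\section{Main results}\label{sec:main}

From now on $\D$ is fixed and degenerate, which means that
\[
\sum_{i}d(i,j,k,\ell)=\sum_{j}d(i,j,k,\ell)=\sum_{k}d(i,j,k,\ell)=\sum_{\ell}d(i,j,k,\ell)=0
\]
for all values of the free indices. Indices range over $[N]$ unless otherwise stated. The doubly centered diagonal of $\D$ is
\begin{equation}\label{eq:xi}
\xi(i,k):=d(i,i,k,k)-\frac1N\sum_{k'}d(i,i,k',k')-\frac1N\sum_{i'}d(i',i',k,k)+\frac1{N^2}\sum_{i',k'}d(i',i',k',k').
\end{equation}
For $\sigma\in\SN$, define the $N\times N$ matrix $\K(\sigma)$ by
\[
K_{ij}(\sigma):=d\big(i,j,\sigma(i),\sigma(j)\big)\quad(i\ne j),\qquad K_{ii}(\sigma):=\xi\big(i,\sigma(i)\big).
\]
Let $\eps_1,\ldots,\eps_N,\eps_1',\ldots,\eps_N'$ be independent uniform signs, independent of $\pi$, and put
\[
Z:=\sum_{i,j}\eps_i\eps_j'K_{ij}(\pi).
\]
The first result takes the place of both the decoupling and the randomization inequality in the original proof.

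\begin{theorem}[Convex comparison]\label{thm:comparison}
For every convex function $\varphi:\Rb\to\Rb$,
\[
\Er\big[\varphi(Q_d-\Er[Q_d])\big]\le\Er\big[\varphi(100Z)\big].
\]
\end{theorem}

The second result is the concentration inequality.

\begin{theorem}\label{thm:main}
Let $N\ge2$, let $\D$ be degenerate, and set
\[
B:=\max_{\sigma\in\SN}\Big\|\big[d(i,j,\sigma(i),\sigma(j))\big]_{i,j}\Big\|_\op,\qquad
V:=\frac1N\sum_{i,k}\xi(i,k)^2+\frac1{N^2}\sum_{i\ne j,\;k\ne\ell}d(i,j,k,\ell)^2.
\]
For every $\lambda\ge0$ with $900B\lambda<1$,
\begin{equation}\label{eq:mgf}
\Er\big[\exp\{\lambda(Q_d-\Er[Q_d])\}\big]\le\exp\left(\frac{10000V\lambda^2}{1-900B\lambda}\right).
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{eq:tail}
\Prb\big(Q_d-\Er[Q_d]\ge t\big)\le\exp\left(-\frac{t^2}{40000V+1800Bt}\right).
\end{equation}
\end{theorem}

Theorem~2.3 of \citet{zou2026} is the same statement for $N\ge20$, with the constants $100000$ and $5400$ in \eqref{eq:mgf} and $400000$ and $10800$ in \eqref{eq:tail}. It is therefore contained in Theorem~\ref{thm:main}. Their separate Bennett-type inequality is not considered here.

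\section{Proofs of the main results}\label{sec:proofs}

We abbreviate $K_{ij}:=K_{ij}(\pi)$ and $\overline X:=X-\Er[X]$. For a random variable $X$ with finitely many values and a number $c>0$, we write
\[
X\preceq c\qquad\text{if}\qquad \Er[\varphi(X)]\le\Er[\varphi(cZ)]\ \text{ for every convex }\varphi:\Rb\to\Rb.
\]
This property depends only on the law of $X$. Theorem~\ref{thm:comparison} asserts that $\overline Q_d\preceq100$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:order}
The relation $\preceq$ has the following properties.
\begin{enumerate}
\item[(i)] If $X_r\preceq c_r$ for finitely many $r$, and $t_r\in\Rb$ satisfy $\sum_r|t_r|c_r\le c$, then $\sum_rt_rX_r\preceq c$. No independence is required.
\item[(ii)] For $I,J\subseteq[N]$, we have $\sum_{i\in I,j\in J}\eps_i\eps_j'K_{ij}\preceq1$ and $\sum_{i\in I}\eps_iK_{ii}\preceq1$.
\item[(iii)] For all $i,j$, we have $\overline K_{ij}\preceq2$.
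\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:chaos}
If $\A$ is a fixed $N\times N$ matrix with $\|\A\|_\op\le L$, and $L^2\mu^2<1$, then
\[
\Er\big[\exp(\mu\,\eps^\top\A\eps')\big]\le\exp\left(\frac{\mu^2\|\A\|_\F^2}{2(1-L^2\mu^2)}\right).
\]
\end{lemma}

\begin{lemma}\label{lem:frob}
Suppose that $\|\K(\sigma)\|_\op\le L$ for all $\sigma\in\SN$, and let $S:=\|\K(\pi)\|_\F^2$. For every $\theta\ge0$,
\[
\log\Er\big[e^{\theta S}\big]\le\theta\,e^{8L^2\theta}\,\Er[S].
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:comparison}}

\begin{proof}
Write $Q_d=Q_1+Q_2$ and introduce a third sum $Q_3$, where
\[
Q_1:=\sum_id(i,i,\pi(i),\pi(i)),\quad
Q_2:=\sum_{i\ne j}d(i,j,\pi(i),\pi(j)),\quad
Q_3:=\sum_{i\ne j}d(i,j,\pi(j),\pi(i)).
\]
By \eqref{eq:xi}, $\overline Q_1=\sum_i\xi(i,\pi(i))$. Hence $\overline Q_d=\sum_{i,j}\overline K_{ij}\preceq2N^2$ by Lemma~\ref{lem:order}, which settles $N\le7$. Assume that $N\ge8$. The $(i,j)$ term of $Q_3$ has the law of $K_{ij}$, so the same lemma gives
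\begin{equation}\label{eq:Q3}
\overline Q_3\preceq2N(N-1).
\end{equation}

\medskip\noindent\textbf{Step 1: the diagonal.}
Let $m:=\lfloor N/2\rfloor$. Fix $2m$ distinct indices $i_a,p_a$ ($a\le m$), and set
\[
H:=\sum_{a\le m}\big\{\xi(i_a,\pi(i_a))-\xi(i_a,\pi(p_a))\big\}.
\]
Swapping the values $\pi(i_a)$ and $\pi(p_a)$ preserves the law of $\pi$, reverses the sign of the $a$th term, and leaves the other terms unchanged. Performing this swap whenever $\eps_{i_a}=-1$ shows that $H$ has the law of
\[
\sum_{a\le m}\eps_{i_a}\xi(i_a,\pi(i_a))-\sum_{a\le m}\eps_{i_a}\xi(i_a,\pi(p_a)).
\]
The first sum is $\preceq1$ by Lemma~\ref{lem:order}(ii). The second has the same law, as we see by swapping all $m$ pairs. Thus $H\preceq2$. Since $\xi$ has zero row sums, the average of $H$ over all choices of the $2m$ indices is
\[
\frac{m}{N(N-1)}\sum_{i\ne p}\big\{\xi(i,\pi(i))-\xi(i,\pi(p))\big\}=\frac{m}{N-1}\,\overline Q_1.
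\]
This average is $\preceq2$ by Lemma~\ref{lem:order}(i). As $N-1\le2m$, we obtain
\begin{equation}\label{eq:Q1}
\overline Q_1\preceq4.
\end{equation}

\medskip\noindent\textbf{Step 2: the same argument in two indices.}
For distinct $i,p,j,q$, let
\[
\Delta(i,p,j,q):=d(i,j,\pi(i),\pi(j))-d(i,j,\pi(p),\pi(j))-d(i,j,\pi(i),\pi(q))+d(i,j,\pi(p),\pi(q)),
\]
and let $T$ be the sum of $\Delta$ over all $(N)_4:=N(N-1)(N-2)(N-3)$ such quadruples. The four $d$-terms in $\Delta$ have the same mean, so $\Er[T]=0$.

Let $n:=\lfloor N/4\rfloor$. Fix $4n$ distinct indices $i_a,p_a,j_b,q_b$ ($a,b\le n$), and set
\[
H':=\sum_{a,b\le n}\Delta(i_a,p_a,j_b,q_b).
\]
Swapping $\pi(i_a)$ and $\pi(p_a)$ reverses the signs of the terms with this value of $a$ and leaves the others unchanged. Swapping $\pi(j_b)$ and $\pi(q_b)$ does the same for $b$. Hence $H'$ has the law of $\sum_{a,b}\eps_{i_a}\eps'_{j_b}\Delta(i_a,p_a,j_b,q_b)$. Expanding $\Delta$ splits this into four sums, of which the first is $\sum_{a,b}\eps_{i_a}\eps'_{j_b}K_{i_aj_b}\preceq1$. Up to sign, the other three arise from the first by swapping all pairs $(i_a,p_a)$, all pairs $(j_b,q_b)$, or both, so they have the same law. Thus $H'\preceq4$. The average of $H'$ over all choices of the $4n$ indices is $n^2T/(N)_4$, and therefore
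\begin{equation}\label{eq:T}
T\preceq4(N)_4/n^2.
\end{equation}

\medskip\noindent\textbf{Step 3: computing $T$.}
Fix $i\ne j$ and put $x_{pq}:=d(i,j,\pi(p),\pi(q))$ for $p,q\in[N]$. This matrix has zero row and column sums, and its trace $\tau_{ij}=\sum_kd(i,j,k,k)$ is not random. With $p,q$ ranging over $[N]\setminus\{i,j\}$, we therefore have
\[
\sum_px_{pj}=-x_{ij}-x_{jj},\qquad
\sum_qx_{iq}=-x_{ij}-x_{ii},\qquad
\sum_{p\ne q}x_{pq}=x_{ij}+x_{ji}+2x_{ii}+2x_{jj}-\tau_{ij}.
\]
The last formula is the difference of $\sum_{p,q}x_{pq}=x_{ii}+x_{ij}+x_{ji}+x_{jj}$ and $\sum_px_{pp}=\tau_{ij}-x_{ii}-x_{jj}$. Writing $\kappa:=N^2-3N+1$, we get
\begin{align*}
\sum_{p\ne q}\Delta(i,p,j,q)
&=(N-2)(N-3)x_{ij}-(N-3)\Big(\sum_px_{pj}+\sum_qx_{iq}\Big)+\sum_{p\ne q}x_{pq}\\
&=\kappa x_{ij}+x_{ji}+(N-1)(x_{ii}+x_{jj})-\tau_{ij}.
\end{align*}
Now sum over $i\ne j$. By degeneracy in the first two indices,
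\[
\sum_{i\ne j}d(i,j,\pi(i),\pi(i))=\sum_{i\ne j}d(i,j,\pi(j),\pi(j))=-Q_1.
\]
So $T$ differs from $\kappa Q_2+Q_3-2(N-1)Q_1$ by a constant. Since $\Er[T]=0$,
\begin{equation}\label{eq:identity}
\kappa\,\overline Q_2=T-\overline Q_3+2(N-1)\overline Q_1.
\end{equation}

\medskip\noindent\textbf{Step 4: adding the bounds.}
Note that $(N)_4=\kappa^2-1$. Combining \eqref{eq:Q3}--\eqref{eq:identity} by Lemma~\ref{lem:order}(i) gives
\[
\overline Q_d=\overline Q_1+\overline Q_2\preceq4+\frac{4\kappa}{n^2}+\frac{2(N-1)(N+4)}{\kappa}.
\]
Since $N\le4n+3$ and $n\ge2$, the middle term is at most $4(16n^2+12n+1)/n^2\le89$. The last term is at most $7$, because $7\kappa-2(N-1)(N+4)=5N^2-27N+15>0$. Hence $\overline Q_d\preceq100$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Each $d(i,i,k,k)$ is an entry of a matrix in the definition of $B$, so $|d(i,i,k,k)|\le B$. By \eqref{eq:xi}, $\K(\sigma)$ differs from $[d(i,j,\sigma(i),\sigma(j))]_{i,j}$ by a diagonal matrix with entries in $[-3B,3B]$. Thus $\|\K(\sigma)\|_\op\le L:=4B$ for all $\sigma$. Also, $S=\|\K(\pi)\|_\F^2$ satisfies
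\[
\Er[S]=\frac1N\sum_{i,k}\xi(i,k)^2+\frac1{N(N-1)}\sum_{i\ne j,\;k\ne\ell}d(i,j,k,\ell)^2\le2V.
\]
Let $\mu:=100\lambda$, so that $5L^2\mu^2\le(900B\lambda)^2\le900B\lambda<1$. Then $\theta:=\mu^2/\{2(1-L^2\mu^2)\}$ satisfies $0\le8L^2\theta<1$. Apply in turn Theorem~\ref{thm:comparison}, Lemma~\ref{lem:chaos} conditionally on $\pi$, and Lemma~\ref{lem:frob} together with $e^x\le1/(1-x)$ for $x<1$:
\[
\log\Er\big[e^{\lambda\overline Q_d}\big]
\le\log\Er\big[e^{\mu Z}\big]
\le\log\Er\big[e^{\theta S}\big]
\le\frac{2V\theta}{1-8L^2\theta}
=\frac{V\mu^2}{1-5L^2\mu^2}
\le\frac{10000V\lambda^2}{1-900B\lambda}.
\]
This is \eqref{eq:mgf}. If $V>0$, Markov's inequality with $\lambda=t/(20000V+900Bt)$ bounds the probability in \eqref{eq:tail} by $e^{-\lambda t/2}$, as claimed. If $V=0$, then $\K(\pi)=0$, so $Q_d$ is constant and the probability is zero.
\end{proof}

\section{Proofs of auxiliary lemmas}\label{sec:aux}

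\subsection{Proof of Lemma \ref{lem:order}}

\begin{proof}
(i) Since $Z$ is symmetric, $\pm X_r/c_r\preceq1$ and $0\preceq1$. The variable $c^{-1}\sum_rt_rX_r$ is a convex combination of these, so the claim follows from the convexity of $\varphi$.

(ii) The first sum equals $\Er[Z\mid\pi,(\eps_i)_{i\in I},(\eps_j')_{j\in J}]$. The second has the law of
\[
\sum_{i\in I}\eps_i\eps_i'K_{ii}=\Er\big[Z\mid\pi,(\eps_i\eps_i')_{i\in I}\big].
\]
In both cases the conditional Jensen inequality applies.

(iii) Let $Y,Y'$ be independent copies of $K_{ij}$, and let $\eta$ be an independent uniform sign. By Jensen's inequality and symmetry,
\[
\Er[\varphi(\overline Y)]\le\Er[\varphi(Y-Y')]=\Er[\varphi(\eta Y-\eta Y')].
\]
Both $\eta Y$ and $\eta Y'$ have the law of $\eps_i\eps_j'K_{ij}$, which is $\preceq1$ by (ii). Now use (i).
\end{proof}

\subsection{Proof of Lemma \ref{lem:chaos}}

\begin{proof}
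Let $G$ be a standard Gaussian vector in $\Rb^N$, independent of the signs. Since $\cosh u\le e^{u^2/2}$, we have $\Er[e^{\eps^\top x}]\le e^{\|x\|_2^2/2}=\Er[e^{G^\top x}]$ for every $x\in\Rb^N$. Using this first for $\eps$ and then for $\eps'$,
\[
\Er\big[e^{\mu\eps^\top\A\eps'}\big]\le\Er\big[e^{\mu G^\top\A\eps'}\big]\le\Er\big[e^{\mu^2\|\A^\top G\|_2^2/2}\big]=\prod_r(1-\mu^2s_r^2)^{-1/2},
\]
where $s_r\le L$ are the singular values of $\A$. Conclude with $-\log(1-u)\le u/(1-u)$ for $0\le u<1$ and $\sum_rs_r^2=\|\A\|_\F^2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:frob}}

\begin{proof}
Every row and column of every $\K(\sigma)$ has squared Euclidean norm at most $L^2$. If $\sigma$ and $\sigma'$ differ in at most four places, then $\K(\sigma)$ and $\K(\sigma')$ agree outside four rows and four columns, so
\begin{equation}\label{eq:local}
\|\K(\sigma)\|_\F^2\le\|\K(\sigma')\|_\F^2+8L^2.
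\end{equation}
Fix $i,j$, possibly equal, and let $(k,\ell)$ and $(k',\ell')$ be two possible values of $(\pi(i),\pi(j))$. Choose $\rho\in\SN$ with $\rho(k)=k'$ and $\rho(\ell)=\ell'$ that fixes every point outside $\{k,\ell,k',\ell'\}$. The map $\sigma\mapsto\rho\circ\sigma$ is a bijection from $\{\sigma:\sigma(i)=k,\sigma(j)=\ell\}$ onto $\{\sigma:\sigma(i)=k',\sigma(j)=\ell'\}$, and it changes $\sigma$ in at most four places. Applying \eqref{eq:local} and averaging over $(k',\ell')$ gives
\[
\Er\big[e^{\theta S}\mid\pi(i)=k,\pi(j)=\ell\big]\le e^{8L^2\theta}M(\theta),\qquad\text{where }M(\theta):=\Er\big[e^{\theta S}\big].
\]
Because $K_{ij}$ is a function of $(\pi(i),\pi(j))$, it follows that
\[
M'(\theta)=\sum_{i,j}\Er\big[K_{ij}^2e^{\theta S}\big]\le e^{8L^2\theta}\,\Er[S]\,M(\theta).
\]
Dividing by $M$ and integrating from $0$ to $\theta$ proves the lemma.
\end{proof}

{\small
\begin{thebibliography}{99}

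\bibitem[Arratia and Baxendale(2015)]{arratia2015}
Arratia, R. and Baxendale, P. (2015).
Bounded size bias coupling: a Gamma function bound, and universal Dickman-function behavior.
\emph{Probability Theory and Related Fields}, 162:411--429.

\bibitem[Barbour and Chen(2005)]{barbour2005}
Barbour, A.~D. and Chen, L.~H.~Y. (2005).
The permutation distribution of matrix correlation statistics.
In \emph{Stein's Method and Applications}, pages 223--245. Singapore University Press.

\bibitem[Chatterjee(2007)]{chatterjee2007}
Chatterjee, S. (2007).
Stein's method for concentration inequalities.
\emph{Probability Theory and Related Fields}, 138:305--321.

\bibitem[Daniels(1944)]{daniels1944}
Daniels, H.~E. (1944).
The relation between measures of correlation in the universe of sample permutations.
\emph{Biometrika}, 33:129--135.

\bibitem[D\"umbgen(1998)]{duembgen1998}
D\"umbgen, L. (1998).
Symmetrization and decoupling of combinatorial random elements.
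\emph{Statistics \& Probability Letters}, 39:355--361.

\bibitem[Ghosh and Goldstein(2011)]{ghosh2011}
Ghosh, S. and Goldstein, L. (2011).
Concentration of measures via size-biased couplings.
\emph{Probability Theory and Related Fields}, 149:271--278.

\bibitem[Hoeffding(1951)]{hoeffding1951}
Hoeffding, W. (1951).
A combinatorial central limit theorem.
\emph{The Annals of Mathematical Statistics}, 22:558--566.

\bibitem[Hoeffding(1963)]{hoeffding1963}
Hoeffding, W. (1963).
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30.

\bibitem[Kim et~al.(2022)]{kim2022}
Kim, I., Balakrishnan, S., and Wasserman, L. (2022).
Minimax optimality of permutation tests.
\emph{The Annals of Statistics}, 50:225--251. arXiv:2003.13208.

\bibitem[Liu et~al.(2026)]{liu2026}
Liu, S.-H., Shao, Q.-M., and Xu, J.-Y. (2026).
Cram\'er-type moderate deviation for double index permutation statistics.
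arXiv:2603.25459.

\bibitem[Rudelson and Vershynin(2013)]{rudelson2013}
Rudelson, M. and Vershynin, R. (2013).
Hanson--Wright inequality and sub-Gaussian concentration.
\emph{Electronic Communications in Probability}, 18(82):1--9.

\bibitem[Sambale and Sinulis(2022)]{sambale2022}
Sambale, H. and Sinulis, A. (2022).
Concentration inequalities on the multislice and for sampling without replacement.
\emph{Journal of Theoretical Probability}, 35:2712--2737.

\bibitem[Zhao et~al.(1997)]{zhao1997}
Zhao, L., Bai, Z., Chao, C.-C., and Liang, W.-Q. (1997).
Error bound in a central limit theorem of double-indexed permutation statistics.
\emph{The Annals of Statistics}, 25:2210--2227.

\bibitem[Zou et~al.(2026)]{zou2026}
Zou, M., Xu, J., Ding, P., and Han, F. (2026).
Decoupling and randomization for double-indexed permutation statistics.
arXiv:2601.20018.

\end{thebibliography}
}

\end{document}
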